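\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\partial}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\jet}{jet}
\DeclareMathOperator{\re}{Re}

\title{The Lifespan of the Dirac Approximation\\ for Wave Packets in Honeycomb Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

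\begin{document}
\maketitle

\begin{abstract}
Fefferman and Weinstein \cite{FW14} proved that a wave packet of spectral width $\delta$ at a Dirac point of a honeycomb Schr\"odinger operator follows the two-dimensional Dirac equations up to times $\delta^{-2+\eps}$. We determine the exact lifespan of this approximation. Every Dirac point has a finite integer order $m\ge2$, and for every nonzero $L^2$ envelope the approximation holds at time $t$ if and only if $t=o(\delta^{-m})$. For $H^m$ envelopes, the largest error up to time $t\ge1$ is comparable to $\min\{1,\delta+\delta^mt\}$. We prove that $m=2$ for generic potentials, and that $m=2$ without exception for the lowest two bands of potentials with the full symmetry of graphene. We also prove that every integer $m\ge2$ occurs.
\end{abstract}

\noindent\textbf{Key words.} Dirac equation, honeycomb lattice potential, Floquet--Bloch theory, trigonal warping, sharp error estimates

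\section{Introduction and Outline}

Electrons in graphene, and light in honeycomb arrays of waveguides, are commonly modelled by a massless Dirac equation. The reason is that two dispersion surfaces of such a medium meet conically at a vertex $\bK$ of the Brillouin zone. For $H=-\Delta+V$, with $V$ a generic honeycomb lattice potential, these \emph{Dirac points} were constructed in \cite{FW12}.

Let $\mu_\star$ be the energy of a Dirac point and $\Phi_1,\Phi_2$ its Floquet--Bloch modes. Consider
\begin{equation}\label{schrod}
i\D_t\psi=H\psi,\qquad \psi(\bx,0)=\delta\sum_{j=1}^2\alpha_{j0}(\delta\bx)\Phi_j(\bx),\qquad 0<\delta\le1,
\end{equation}
and define the error $\eta^\delta$ by
\begin{equation}\label{ansatz}
\psi(\bx,t)=e^{-i\mu_\star t}\Big(\delta\sum_{j=1}^2\alpha_j(\delta\bx,\delta t)\Phi_j(\bx)+\eta^\delta(\bx,t)\Big).
\end{equation}
Here $\alpha=(\alpha_1,\alpha_2)$ is the solution, with data $\alpha_0=(\alpha_{10},\alpha_{20})$, of the Dirac system
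\begin{equation}\label{dirac}
\D_T\alpha_1=-\overline{\lambda_\sharp}\,(\D_{X_1}+i\D_{X_2})\alpha_2,\qquad
\D_T\alpha_2=-\lambda_\sharp\,(\D_{X_1}-i\D_{X_2})\alpha_1 .
\end{equation}
The main theorem of \cite{FW14} says that, for smooth $V$ and Schwartz $\alpha_0$, every Sobolev norm of $\eta^\delta$ is bounded by a positive power of $\delta$ for $0\le t\lesssim\delta^{-2+\eps}$. It does not say when, or whether, the approximation fails.

We answer this question in terms of the \emph{order} $m$ of the Dirac point. This is the first power of $|\bk-\bK|$ at which the dispersion surfaces depart from an exact cone, and it is always finite. Theorem \ref{thm:life} states that for every nonzero $\alpha_0\in L^2$,
\begin{equation}\label{iff}
\|\eta^\delta(\cdot,t_\delta)\|_{L^2}\to0\quad\Longleftrightarrow\quad \delta^mt_\delta\to0\qquad(\delta\to0),
\end{equation}
and that for every nonzero $\alpha_0\in H^m$,
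\begin{equation}\label{twosided}
\sup_{0\le t\le t_0}\|\eta^\delta(\cdot,t)\|_{L^2}\ \approx\ \min\{1,\ \delta+\delta^mt_0\},
\end{equation}
uniformly in $t_0\ge1$ and small $\delta$. The potential need only be locally square integrable.

The problem is then to determine $m$, and most of the paper is devoted to it.
\begin{itemize}
\item For generic potentials $m=2$ (Theorem \ref{thm:generic}). The optimal range of times is then $t=o(\delta^{-2})$.
\item If $V$ also has a mirror symmetry, as graphene does, and the Dirac point joins the first two bands, then $m=2$ with no genericity or smallness assumption (Theorem \ref{thm:low}). The cone is at least as strongly warped as in the nearest-neighbor tight-binding model.
\item In general, the Taylor expansion of the dispersion relation at a Dirac point can be prescribed to any finite order, subject only to symmetry (Theorem \ref{thm:jets}). Hence the lifespans that occur are exactly $\delta^{-2},\delta^{-3},\delta^{-4},\dots$. For every $N$ there is a honeycomb potential for which \eqref{dirac}, with no correction terms, is accurate to $O(\delta)$ up to time $\delta^{-N}$.
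\end{itemize}
We do not know whether the mirror symmetry can be dropped from Theorem \ref{thm:low}. Without it, we prove $m=2$ for the first two bands only generically.

The closest earlier work falls into three groups.
\begin{enumerate}
\item \textbf{Error estimates.} Dorodnyi \cite{D23} treats any point of the dispersion relation, for rough coefficients. In our scaling, he shows that an effective system containing second-order terms has $L^2$ error $O(\delta+\delta^3t)$ for $H^3$ envelopes. This implies the upper bound $O(\delta+\delta^2t)$ for \eqref{dirac}. Corrected equations of arbitrary order are justified for tight-binding models in \cite{BCMQ}, and a threefold crossing is treated in \cite{AFL}. These results bound the error from above. Sharpness in time at the bottom of the spectrum is studied in \cite{D20}. Our upper bounds use the same fiberwise perturbation method as \cite{D20,D23}, which goes back to Birman and Suslina.
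\item \textbf{Genericity.} Continuation in the coupling constant was introduced for this problem in \cite{FW12}. It is refined in \cite[Appendix D]{FLW17} and \cite{DL}. We apply it to a second-order coefficient.
\item \textbf{Band inequalities and inverse problems.} Monotonicity of the lowest Floquet eigenvalue on strips with a reflection symmetry is proved in \cite{HHN}. Proposition \ref{prop:compare} is an inequality of a related kind for the hexagonal lattice. The functions used in its proof were suggested by the Kazhdan--Lusztig basis \cite{KL}. The proof of Theorem \ref{thm:jets} follows Colin de Verdi\`ere's strategy \cite{CdV} of solving a finite-dimensional inverse problem stably. It also uses linearization by Schur complements (see \cite{HMV}) and a Naimark-type dilation.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:periodic} collects facts on honeycomb potentials. Section \ref{sec:dirac} defines the order of a Dirac point and proves that it is finite. The results are stated in Section \ref{sec:results} and proved in Sections \ref{sec:life}--\ref{sec:jets}, which are independent of one another.

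\subsection{Notation}
\begin{enumerate}
\item $x\lesssim y$ means $x\le Cy$, and $x\approx y$ means $x\lesssim y\lesssim x$. Constants never depend on $\delta$ or on time.
\item $\hat\alpha(\xi)=(2\pi)^{-1}\int e^{-i\xi\cdot X}\alpha(X)\,dX$.
\item $A^t$ is the transpose of $A$ and $A^*$ is its adjoint.
\item $\tau=e^{2\pi i/3}$; $R$ is the clockwise rotation by $2\pi/3$; $\sigma(x_1,x_2)=(x_1,-x_2)$.
\item A subset of $\R$ is \emph{discrete} if it has no accumulation point in $\R$.
\end{enumerate}

\section{Honeycomb Lattice Potentials and Floquet--Bloch Theory}\label{sec:periodic}

\subsection{The lattice and the potentials}
Let $\Lambda_h=\Z\bv_1\oplus\Z\bv_2$, where $\bv_1=(\frac{\sqrt3}2,\frac12)$ and $\bv_2=(\frac{\sqrt3}2,-\frac12)$, and let $\Omega$ be a period cell. The dual lattice $\Lambda_h^*$ has the basis $\bk_1,\bk_2$ with $\bk_i\cdot\bv_j=2\pi\delta_{ij}$. We work at the vertex
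\[
\bK=\tfrac13(\bk_1-\bk_2)=(0,\tfrac{4\pi}3),\qquad R\bK=\bK+\bk_2,\qquad R^2\bK=\bK-\bk_1 .
\]
The other vertices are obtained from $\bK$ by rotation and inversion.

\begin{definition}
A \emph{honeycomb potential} is a real, $\Lambda_h$-periodic $V\in L^2_{\rm loc}(\R^2)$ with $V(-\bx)=V(R\bx)=V(\bx)$. It is \emph{mirror symmetric} if also $V(\sigma\bx)=V(\bx)$. We write $V_{1,1}$ for its Fourier coefficient at $\bk_1+\bk_2$.
\end{definition}

A sum of identical radial wells at the sites of a honeycomb is mirror symmetric.

\subsection{Floquet--Bloch theory}
See \cite{RS4} for the following facts. Let $L^2_\bk$ be the space of $u\in L^2_{\rm loc}$ with $u(\bx+\bv)=e^{i\bk\cdot\bv}u(\bx)$ for $\bv\in\Lambda_h$, with inner product $\langle u,w\rangle=|\Omega|^{-1}\int_\Omega\bar uw$. Let $H^s_\bk$ be the corresponding Sobolev spaces. On $L^2_\bk$, the operator $H$ is self-adjoint with domain $H^2_\bk\subset L^\infty$ and has compact resolvent. Its eigenvalues $\mu_1(\bk)\le\mu_2(\bk)\le\cdots$ are bounded below uniformly in $\bk$, and are continuous in $\bk$ and in $V\in L^2(\Omega)$.

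The numbers $\mu_n(\bK+\kappa)$ are the eigenvalues on the fixed space $L^2_\bK$ of
\[
H_\kappa=e^{-i\kappa\cdot\bx}He^{i\kappa\cdot\bx}=H+B(\kappa)+\kappa\cdot\kappa,\qquad B(\kappa)=-2i\kappa\cdot\nabla .
\]
The plane waves $e_q=e^{iq\cdot\bx}$, $q\in\bK+\Lambda_h^*$, are an orthonormal basis of $L^2_\bK$, and $B(\kappa)e_q=2(q\cdot\kappa)e_q$. For a small fixed $r>0$ and an $L^2_\bK$-valued function $F(\xi)$, put
\[
(\mathcal U_\delta F)(\bx)=\frac{\delta}{2\pi}\int_{\delta|\xi|\le r}e^{i\delta\xi\cdot\bx}F(\xi)(\bx)\,d\xi .
\]
Different $e_q$ contribute functions with disjoint Fourier supports. Hence
\begin{equation}\label{planch}
\|\mathcal U_\delta F\|_{H^s(\R^2)}^2\approx\int_{\delta|\xi|\le r}\|F(\xi)\|^2_{H^s_\bK}\,d\xi,\qquad\text{with equality for }s=0 .
\end{equation}
Moreover $e^{-iHt}\mathcal U_\delta F=\mathcal U_\delta[e^{-iH_{\delta\xi}t}F(\xi)]$.

The rotation $u\mapsto u(R^{-1}\bx)$ commutes with $H$. It splits $L^2_\bK$ into the eigenspaces $L^2_{\bK,1}$, $L^2_{\bK,\tau}$, $L^2_{\bK,\bar\tau}$, which we call \emph{sectors}. The map $u\mapsto\overline{u(-\bx)}$ commutes with $H$, exchanges the last two sectors and conjugates the coefficient of each $e_q$. The operators $\D_\pm=\D_{x_1}\pm i\D_{x_2}$ map the sector $\zeta$ to the sector $\tau^{\pm1}\zeta$.

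We use the following case of a theorem of Rellich and Kato \cite[Theorem VII.3.9]{Kato}.

\begin{theorem}\label{rellich}
Let $A(s)$, $s\in\R$, be self-adjoint operators with compact resolvent and a common domain, depending polynomially on $s$. There are real-analytic functions $\nu_i(s)$, $\phi_i(s)$ on $\R$ such that, for each $s$, the $\phi_i(s)$ form an orthonormal basis and $A(s)\phi_i(s)=\nu_i(s)\phi_i(s)$.
\end{theorem}

Applying the resolvent shows that the $\phi_i$ are analytic in the graph norm too.

\subsection{Shells}
A \emph{shell} is a nonempty set $S=\{q\in\bK+\Lambda_h^*:|q|=\ell\}$. We identify $\C^S$ with the span of $\{e_q\}_{q\in S}$, which is an eigenspace of $-\Delta$. Let $\mathcal W_S$ be the space of real symmetric matrices $(W_{qq'})_{q,q'\in S}$ with zero diagonal and $W_{Rq,Rq'}=W_{qq'}$. For a honeycomb potential $U$, the matrix $U_S=(\langle e_q,Ue_{q'}\rangle)_{q,q'\in S}$ is a multiple of the identity plus an element of $\mathcal W_S$.

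\begin{lemma}\label{shell}
\begin{enumerate}
\item For $W\in\mathcal W_S$, the trigonometric polynomial $V_W=\sum_{q,q'\in S}W_{qq'}e^{i(q-q')\cdot\bx}$ is a honeycomb potential, and $(V_W)_S=W$.
\item There are shells with arbitrarily many points.
\end{enumerate}
\end{lemma}

\begin{proof}
The symmetries of $V_W$ are clear. If four points of a circle centered at $0$ satisfy $q_1-q_2=q_3-q_4\ne0$, then $(q_3,q_4)$ equals $(q_1,q_2)$ or $(-q_2,-q_1)$. The second case cannot occur in $S$, because $2\bK\notin\Lambda_h^*$. So the nonzero differences $q-q'$ are all distinct, which gives part 1.

Identify $\R^2$ with $\C$. Then $\bK+\Lambda_h^*=\bK\,(1+(1-\tau)\Z[\tau])$. The set $1+(1-\tau)\Z[\tau]$ is closed under products and conjugation, and contains $\varpi=2-\tau$. So the points $\bK\varpi^j\bar\varpi^{n-j}$, $0\le j\le n$, lie on one shell. They are distinct: $\varpi/\bar\varpi$ has trace $11/7\notin\Z$, so it is not a root of unity.
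\end{proof}

\section{Dirac points and their order}\label{sec:dirac}

Suppose that $\mu_\star$ is an $L^2_\bK$-eigenvalue of $H$ of multiplicity exactly two, with normalized eigenfunctions $\Phi_1\in L^2_{\bK,\tau}$ and $\Phi_2(\bx)=\overline{\Phi_1(-\bx)}$. Define $E:\C^2\to L^2_\bK$ by $Ec=c_1\Phi_1+c_2\Phi_2$, and put $Q=I-EE^*$. We have
\begin{equation}\label{Bpm}
B(\kappa)=-i\big[(\kappa_1-i\kappa_2)\D_++(\kappa_1+i\kappa_2)\D_-\big].
\end{equation}
Since the sectors are orthogonal, there is $\lambda_\sharp\in\C$ such that
\[
D(\kappa):=E^*B(\kappa)E=\begin{pmatrix}0&\overline{\lambda_\sharp}(\kappa_1+i\kappa_2)\\ \lambda_\sharp(\kappa_1-i\kappa_2)&0\end{pmatrix}.
\]

\begin{definition}
In this situation $\mu_\star$ is a \emph{Dirac point} if $v:=|\lambda_\sharp|\neq0$.
\end{definition}

For smooth $V$ this is the notion of \cite{FW12,FW14}.

Let $\mu_-\le\mu_+$ be the two band functions that equal $\mu_\star$ at $\bK$. For $|\kappa|\le r$, with $r$ small, the corresponding rank two spectral projection $P(\kappa)$ of $H_\kappa$ is analytic in $\kappa$. So are the isometry and the Hermitian matrix
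\[
E(\kappa)=P(\kappa)E\,(E^*P(\kappa)E)^{-1/2},\qquad M(\kappa)=E(\kappa)^*(H_\kappa-\mu_\star)E(\kappa).
\]
Since $(H-\mu_\star)E=0$,
\begin{equation}\label{EM}
E(\kappa)=E+O(|\kappa|),\qquad M(\kappa)=D(\kappa)+O(|\kappa|^2).
\end{equation}
For smooth $V$, the first estimate holds in every $H^s_\bK$ by elliptic regularity. Put $a=\frac12\tr M$ and $b=\frac12\tr(M-a)^2$. These are real-analytic functions of $\kappa$, and
\begin{equation}\label{ab}
\mu_\pm(\bK+\kappa)=\mu_\star+a(\kappa)\pm\sqrt{b(\kappa)},\qquad a=\sum_{j\ge2}a_j,\qquad b=v^2|\kappa|^2+\sum_{j\ge3}b_j .
\end{equation}
Here $a_j$ and $b_j$ are $R$-invariant homogeneous polynomials of degree $j$. None of this requires $v\ne0$. The term $b_3$ is the \emph{trigonal warping} of the physics literature. Second-order perturbation theory for the mean of a group of eigenvalues \cite[\S II.2.2]{Kato} gives
\begin{equation}\label{a2}
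a_2(\kappa)=|\kappa|^2-\tfrac12\sum_{j=1}^2\big\langle QB(\kappa)\Phi_j,(H-\mu_\star)^{-1}QB(\kappa)\Phi_j\big\rangle .
\end{equation}

\begin{definition}
The \emph{order} of a Dirac point is $m=\inf\{j\ge2:(a_j,b_{j+1})\ne(0,0)\}$.
\end{definition}

Write $\rho_\pm(\kappa)=\mu_\pm(\bK+\kappa)-\mu_\star\mp v|\kappa|$ for the deviation from the cone.

\begin{proposition}\label{prop:order}
Every Dirac point has finite order $m$. For $|\kappa|\le r$ we have $|\rho_\pm(\kappa)|\lesssim|\kappa|^m$. As $\delta\to0$,
\begin{equation}\label{w}
\delta^{-m}\rho_\pm(\delta\xi)\ \to\ w_\pm(\xi):=a_m(\xi)\pm\frac{b_{m+1}(\xi)}{2v|\xi|}\qquad\text{in }C^\infty_{\rm loc}(\R^2\setminus\{0\}).
\end{equation}
Each of $w_+$ and $w_-$ is positively homogeneous of degree $m$ and vanishes on at most finitely many rays.
\end{proposition}

\begin{proof}
Suppose $m=\infty$, and fix a unit vector $\omega$. Then $\mu_\star-vs$ is an eigenvalue of $H_{s\omega}$ for all small $s>0$. One of the countably many branches given by Theorem \ref{rellich} equals $\mu_\star-vs$ for uncountably many $s$, and hence for all $s\in\R$. Letting $s\to+\infty$ contradicts the uniform lower bound on $\mu_1$.

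For $\xi\ne0$,
\[
\rho_\pm(\delta\xi)=a(\delta\xi)\pm\delta\Big(\sqrt{\delta^{-2}b(\delta\xi)}-v|\xi|\Big).
\]
The right side is analytic in $(\delta,\xi)$ near $\delta=0$, and equals $\delta^mw_\pm(\xi)+O(\delta^{m+1})$. This gives the bound on $\rho_\pm$ and \eqref{w}. On the unit circle, $a_m$ and $b_{m+1}$ are trigonometric polynomials of opposite parity under $\xi\mapsto-\xi$, and they are not both zero. So $w_+$ and $w_-$ are both nonzero trigonometric polynomials there.
\end{proof}

The next lemma will account for the term $\delta$ in the lower bound of \eqref{twosided}.

\begin{lemma}\label{leak}
If $0\ne\xi\in\R^2$ and $0\ne c\in\C^2$, then $QB(\xi)Ec\ne0$.
\end{lemma}

\begin{proof}
Suppose that $QB(\xi)Ec=0$ and $c_1\ne0$; the case $c_2\ne0$ is symmetric. By \eqref{Bpm}, the component of $B(\xi)Ec$ in the sector $\bar\tau$ is a nonzero multiple of $\D_+\Phi_1$. So $\D_+\Phi_1=z\Phi_2$ for some $z\in\C$. The coefficients of $e_q$ in $\Phi_1$ and $\Phi_2$ have equal moduli, so $\Phi_1$ involves only plane waves with $|q|=|z|$. Thus $\Phi_1$ is a nonzero finite sum of plane waves, and $(V+|z|^2-\mu_\star)\Phi_1=0$. Hence $V$ is constant. But then every multiplicity in $L^2_\bK$ is divisible by three, a contradiction.
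\end{proof}

\section{Lifespan of the Dirac dynamics; statement of the main results}\label{sec:results}

The spectral projections of $D(\xi)$ are $\Pi_\pm(\xi)=\frac12\big(I\pm D(\xi)/(v|\xi|)\big)$. The solution of \eqref{dirac} is therefore
\[
\hat\alpha(\xi,T)=\sum_\pm e^{\mp iv|\xi|T}\,\Pi_\pm(\xi)\hat\alpha_0(\xi).
\]
Put $(J_\delta\alpha)(\bx)=\delta\sum_j\alpha_j(\delta\bx)\Phi_j(\bx)$. The error in \eqref{schrod}--\eqref{ansatz} is
\[
\eta^\delta(t)=e^{-i(H-\mu_\star)t}J_\delta\alpha_0-J_\delta\alpha(\cdot,\delta t).
\]

\begin{theorem}[Exact lifespan]\label{thm:life}
Let $V$ be a honeycomb potential with a Dirac point of order $m$, and let $0\neq\alpha_0\in L^2(\R^2;\C^2)$.
\begin{enumerate}
\item Let $s=0$, or let $V$ be smooth and $s\ge0$ be any integer. For $t\in\R$ and $0<\delta\le1$,
\[
\|\eta^\delta(t)\|_{H^s}\le C\,(\delta+\delta^m|t|)\,\|\alpha_0\|_{H^{\max(m,s)}},
\]
with $C$ independent of $\alpha_0$.
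\item Suppose that $t_\delta\ge0$ and $\delta^mt_\delta\to\theta\in[0,\infty]$ along a sequence $\delta\to0$. Then
\[
\|\eta^\delta(t_\delta)\|_{L^2}^2\ \to\
\begin{cases}\displaystyle\sum_\pm\int|e^{-i\theta w_\pm(\xi)}-1|^2\,|\Pi_\pm(\xi)\hat\alpha_0(\xi)|^2\,d\xi,&\theta<\infty,\\[2mm]
2\|\alpha_0\|_{L^2}^2,&\theta=\infty .\end{cases}
\]
The limit is zero only for $\theta=0$. In particular \eqref{iff} holds.
\item If $\alpha_0\in H^m$, there are $c,C,\delta_0>0$, depending on the Dirac point and on $\alpha_0$, such that for all $\delta\le\delta_0$ and $t_0\ge1$,
\[
c\min\{1,\delta+\delta^mt_0\}\le\sup_{0\le t\le t_0}\|\eta^\delta(t)\|_{L^2}\le C\min\{1,\delta+\delta^mt_0\}.
\]
\end{enumerate}
\end{theorem}

Since $m\ge2$, part 1 contains the main theorem of \cite{FW14}. The case $\theta=\infty$ of part 2 shows that the approximation never recovers: it becomes orthogonal to the true solution.

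\begin{theorem}[Generic potentials]\label{thm:generic}
\begin{enumerate}
\item Let $V$ be a honeycomb potential with $V_{1,1}\ne0$. Let $\mu^\eps$, $\eps\in\R$, be the analytic branch of $L^2_{\bK,\tau}$-eigenvalues of $-\Delta+\eps V$ with $\mu^0=|\bK|^2$. For all $\eps$ outside a discrete set, $\mu^\eps$ is a Dirac point of order $2$.
\item For a residual set in the Fr\'echet space of smooth honeycomb potentials, all Dirac points, in all bands, have order $2$.
\end{enumerate}
\end{theorem}

\begin{theorem}[The lowest two bands]\label{thm:low}
Let $V$ be a mirror symmetric honeycomb potential for which $\mu_1(\bK)$ is a Dirac point. Then its order is $2$. More precisely,
\begin{equation}\label{warp}
b_3(0,1)\le-\frac{v^2}{2\sqrt3}.
\end{equation}
\end{theorem}

The first two bands do meet at a Dirac point for weak potentials with $V_{1,1}>0$ \cite{FW12}, and in the strong binding regime \cite{FLW18}. The nearest-neighbor tight-binding dispersion relation gives equality in \eqref{warp}; see \eqref{fexp}.

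For the last theorem, let $G$ be either the group generated by $R$, or the group generated by $R$ and $-\sigma$. Both preserve $\bK+\Lambda_h^*$. In the second case, a honeycomb potential is $G$-invariant exactly when it is mirror symmetric. If $V$ is $G$-invariant, then so are $a$ and $b$.

\begin{theorem}[Prescribed dispersion]\label{thm:jets}
Let $N\ge2$ and $v>0$. Let $a^*$ and $b^*$ be real $G$-invariant polynomials of degrees at most $N$ and $N+1$, with $a^*=O(|\kappa|^2)$ and $b^*=v^2|\kappa|^2+O(|\kappa|^3)$. Then there is a $G$-invariant honeycomb potential $V$ with a Dirac point at which
\[
a=a^*+O(|\kappa|^{N+1}),\qquad b=b^*+O(|\kappa|^{N+2}).
\]
One can take $V$ to be a trigonometric polynomial, arbitrarily small in any given $C^l$ norm.
\end{theorem}

\begin{corollary}
Every integer $m\ge2$ is the order of a Dirac point of some smooth mirror symmetric honeycomb potential.
\end{corollary}

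\begin{proof}
Take $N=m$ and $b^*=|\kappa|^2$. Take $a^*=|\kappa|^m$ if $m$ is even, and $a^*=|\kappa|^{m-3}(\kappa_2^3-3\kappa_1^2\kappa_2)$ if $m$ is odd.
\end{proof}

In particular, Theorem \ref{thm:low} is false for general bands.

\section{Proof of Theorem \ref{thm:life}}\label{sec:life}

\subsection{An approximation valid for all time}
Define an envelope $\beta^\delta$ that uses the exact band functions, and a remainder $\mathcal R_s$, by
\begin{align*}
\hat\beta^\delta(\xi,t)&=\sum_\pm e^{-i(\mu_\pm(\bK+\delta\xi)-\mu_\star)t}\,\Pi_\pm(\xi)\hat\alpha_0(\xi),\\
\mathcal R_s(\delta)&=\big\|\min(1,\delta|\xi|)(1+\delta|\xi|)^s\hat\alpha_0\big\|_{L^2}.
\end{align*}
Then $\mathcal R_s(\delta)\lesssim\delta\|\alpha_0\|_{H^{\max(1,s)}}$. Also $\mathcal R_0(\delta)\to0$ for every $\alpha_0\in L^2$.

\begin{proposition}\label{prop:alltime}
With $s$ as in part 1 of Theorem \ref{thm:life},
\[
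\sup_{t\in\R}\big\|e^{-i(H-\mu_\star)t}J_\delta\alpha_0-J_\delta\beta^\delta(t)\big\|_{H^s}\lesssim\mathcal R_s(\delta).
\]
\end{proposition}

\begin{proof}
The groups $e^{-iHt}$ and $e^{-iH_\kappa t}$, $|\kappa|\le r$, are uniformly bounded on $H^s$ and $H^s_\bK$. For $s>0$ this holds because they commute with $(H+C)^{s/2}$ and $(H_\kappa+C)^{s/2}$, which define equivalent norms. The derivatives of $\Phi_j$ of order at most $s$ are bounded, so
\begin{equation}\label{Jbound}
\|J_\delta\alpha\|_{H^s}\lesssim\|(1+\delta|\xi|)^s\hat\alpha\|_{L^2}.
\end{equation}
Hence the frequencies $\delta|\xi|>r$ contribute $O(\mathcal R_s)$ to each of the two terms.

If $\hat\alpha$ is supported in $\delta|\xi|\le r$, then $J_\delta\alpha=\mathcal U_\delta[E\hat\alpha]$. By \eqref{EM} and \eqref{ab}, for $\kappa\ne0$ the spectral projections of $M(\kappa)$ are
\[
\tfrac12\big(I\pm(M-a)/\sqrt b\big)=\Pi_\pm(\kappa)+O(|\kappa|).
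\]
Therefore, as maps from $\C^2$ to $H^s_\bK$ and uniformly in $t$,
\[
e^{-i(H_\kappa-\mu_\star)t}E=E(\kappa)e^{-iM(\kappa)t}+O(|\kappa|)
=E\sum_\pm e^{-i(\mu_\pm(\bK+\kappa)-\mu_\star)t}\,\Pi_\pm(\kappa)+O(|\kappa|).
\]
Put $\kappa=\delta\xi$, note that $\Pi_\pm(\delta\xi)=\Pi_\pm(\xi)$, and apply \eqref{planch}.
\end{proof}

Thus $\eta^\delta(t)=J_\delta(\beta^\delta(t)-\alpha(\delta t))+O(\mathcal R_s)$. We discard the frequencies $\delta|\xi|>r$ by \eqref{Jbound} and apply \eqref{planch} again. This gives, uniformly in $t$,
\begin{equation}\label{key}
\|\eta^\delta(t)\|_{L^2}=I_\delta(t)+O(\mathcal R_0(\delta)),\qquad \|\eta^\delta(t)\|_{H^s}\lesssim I_\delta(t)+\mathcal R_s(\delta),
\end{equation}
where
\[
I_\delta(t)^2=\sum_\pm\int_{\delta|\xi|\le r}|e^{-it\rho_\pm(\delta\xi)}-1|^2\,|\Pi_\pm\hat\alpha_0|^2\,d\xi .
\]

\subsection{Proof of parts 1 and 2}
By Proposition \ref{prop:order}, $I_\delta(t)\lesssim\delta^m|t|\,\|\alpha_0\|_{H^m}$. Part 1 follows from \eqref{key}.

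For $\theta<\infty$, the limit in part 2 follows from \eqref{w}, \eqref{key} and dominated convergence. Each level set of $w_\pm$ meets almost every ray in at most one point, and so has measure zero. Hence the limit is positive when $\theta>0$.

For $\theta=\infty$, use $|e^{i\phi}-1|^2=2-2\cos\phi$. It suffices to show that
\[
\int e^{-it_\delta\rho_\pm(\delta\xi)}g(\xi)\,d\xi\to0\qquad\text{for every }g\in L^1(\R^2).
\]
By density we may take $g\in C_c^\infty(\{w_\pm\ne0\})$. On the support of $g$ we have $\xi\cdot\nabla w_\pm=mw_\pm\ne0$. By \eqref{w}, for small $\delta$ the phases $\delta^{-m}\rho_\pm(\delta\xi)$ are bounded in $C^2$ there, with gradients bounded away from zero. One integration by parts bounds the integral by $C/(\delta^mt_\delta)$.

The equivalence \eqref{iff} follows by passing to subsequences.

\subsection{Proof of part 3}
The upper bound follows from part 1 and \eqref{Jbound}. Let $\mathcal M$ denote the supremum to be bounded below.

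\emph{First, $\mathcal M\ge c_1\delta$.} Since $\alpha_0\in H^1$, the frequencies $\delta|\xi|>r$ contribute $o(\delta)$ to $\eta^\delta(t)$. The remaining part is $\mathcal U_\delta F_\delta$, where
\[
F_\delta(\xi)=e^{-i(H_{\delta\xi}-\mu_\star)t}E\hat\alpha_0(\xi)-E\hat\alpha(\xi,\delta t).
\]
Because $QE=0$,
\[
\delta^{-1}QF_\delta(\xi)=-i\int_0^tQe^{-i(H_{\delta\xi}-\mu_\star)t'}\big(B(\xi)+\delta|\xi|^2\big)E\hat\alpha_0(\xi)\,dt' .
\]
As $\delta\to0$, $e^{-iH_{\delta\xi}t'}\to e^{-iHt'}$ strongly. By \eqref{planch} and Fatou's lemma, for fixed $t$,
\[
\liminf_{\delta\to0}\delta^{-2}\|\eta^\delta(t)\|_{L^2}^2\ge\int\Big\|\int_0^te^{-i(H-\mu_\star)t'}QB(\xi)E\hat\alpha_0(\xi)\,dt'\Big\|^2d\xi .
\]
Divide the right side by $t^2$ and let $t\to0$. By Fatou's lemma the lower limit is at least $\int\|QB(\xi)E\hat\alpha_0(\xi)\|^2d\xi$, which is positive by Lemma \ref{leak}. So the right side is positive for some $t\in(0,1]$. Since $t_0\ge1$, the claim holds for small $\delta$.

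\emph{Second, $\mathcal M\ge c_2\min(1,\delta^mt_0)-C\delta$.} Fix a disc $\mathbb D$ on which $\hat\alpha_0$ is not almost everywhere zero. Choose $\theta_0\in(0,1]$ so that $\theta_0\delta^{-m}|\rho_\pm(\delta\xi)|\le\pi$ on $\mathbb D$ for small $\delta$. Put $\theta=\theta_0\min(1,\delta^mt_0)$ and $t=\theta\delta^{-m}\le t_0$. Since $|e^{i\phi}-1|\ge2|\phi|/\pi$ for $|\phi|\le\pi$,
\[
I_\delta(t)^2\ge\frac{4\theta^2}{\pi^2}\sum_\pm\int_{\mathbb D}|\delta^{-m}\rho_\pm(\delta\xi)|^2\,|\Pi_\pm\hat\alpha_0|^2\,d\xi .
\]
The sum has a positive limit by Proposition \ref{prop:order}, so the claim follows from \eqref{key}.

Together the two claims give $\delta+\min(1,\delta^mt_0)\lesssim\mathcal M$. \qed

\section{Proof of Theorem \ref{thm:generic}}\label{sec:generic}

We show that $a_2$ is a meromorphic function of the coupling constant with a pole at zero. Fix a unit vector $\omega$ and write $B=B(\omega)$.

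\subsection{Regular potentials}
Let $U$ be a honeycomb potential and $S$ a shell. Let $(\nu_i,\phi_i)$ be orthonormal eigenpairs of $U_S$. Call $U$ \emph{regular on $S$} if every eigenvalue $\nu$ of $U_S$ in the sector $\tau$ has multiplicity exactly two in $\C^S$, and
\begin{equation}\label{res}
\sum_{j:\,\nu_j=\nu}\ \sum_{i:\,\nu_i\ne\nu}\frac{|\langle\phi_i,B\phi_j\rangle|^2}{\nu_i-\nu}\ne0 .
\end{equation}
This is an open condition on $U_S$, and adding a constant to $U$ does not affect it.

Here is an example. Let $W_0\in\mathcal W_S$ couple only points of the same orbit $\{q,Rq,R^2q\}$, with an entry $w\ne0$ that depends on the orbit. On each orbit, $W_0$ has the eigenvalue $2w$ in the sector $1$, with eigenvector $\phi_0=3^{-1/2}\sum_ne_{R^nq}$. It has the eigenvalue $-w$ in the other two sectors. The vector $B\phi_0$ is orthogonal to $\phi_0$, and $\|B\phi_0\|^2=2|q|^2$. If the entries $w$ are positive and distinct, or if there is only one orbit, then $-w$ has multiplicity two and the sum in \eqref{res} equals $2|q|^2/(3w)$.

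The example has two consequences.
\begin{itemize}
\item[(R1)] If $U_{1,1}\ne0$, then $U$ is regular on the first shell $\{\bK,R\bK,R^2\bK\}$. Indeed, there is one orbit, and $w=U_{1,1}$.
\item[(R2)] Some smooth $U$ is regular on every shell.
\end{itemize}
To prove (R2), fix $S$ and a smooth $U$, and write $U_S=cI+W$ with $W\in\mathcal W_S$. By Lemma \ref{shell}, $U+sV_{W_0-W}$ is regular on $S$ at $s=1$. By Theorem \ref{rellich}, applied in each sector of $\C^S$, the eigenvalue differences are analytic in $s$ and the sums \eqref{res} are meromorphic. So this potential is regular on $S$ for all $s$ outside a discrete set. Thus the potentials regular on $S$ form an open dense set, and Baire's theorem gives (R2).

\subsection{Continuation}

\begin{proposition}\label{prop:cont}
Let $U,U'$ be honeycomb potentials, and let $\mu^\eps$ be an analytic branch of $L^2_{\bK,\tau}$-eigenvalues of $-\Delta+\eps U+\eps^2U'$. Suppose that $\mu^\eps$ is a Dirac point for some $\eps$, and that $U$ is regular on the shell $S=\{|q|^2=\mu^0\}$. Then, for all $\eps$ outside a discrete set, $\mu^\eps$ is a Dirac point with $a_2\ne0$.
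\end{proposition}

\begin{proof}
Apply Theorem \ref{rellich} in the sectors $1$ and $\tau$, and obtain the branches in the sector $\bar\tau$ from $u\mapsto\overline{u(-\bx)}$. Let $\Phi_1^\eps,\Phi_2^\eps$ be the eigenfunctions belonging to $\mu^\eps$, and let $(\nu_i^\eps,\phi_i^\eps)$ be all the other branches. By hypothesis, no $\nu_i^\eps$ is identically equal to $\mu^\eps$, and the analytic function $\lambda_\sharp^\eps$ is not identically zero.

Fix $\eps_0\in\R$. Only finitely many $i$ satisfy $\nu_i^{\eps_0}=\mu^{\eps_0}$, and the rest of the spectrum stays away from $\mu^\eps$ for $\eps$ near $\eps_0$. So $\mu^\eps$ is a Dirac point in a punctured neighborhood of $\eps_0$. There, \eqref{a2} reads
\[
a_2^\eps(\omega)=1-\frac12\sum_{j=1}^2\sum_i\frac{|\langle\phi_i^\eps,B\Phi_j^\eps\rangle|^2}{\nu_i^\eps-\mu^\eps}.
\]
The terms with $\nu_i^{\eps_0}\ne\mu^{\eps_0}$ add up to matrix elements of the resolvent restricted to the rest of the spectrum, which are analytic near $\eps_0$. The finitely many other terms are quotients of analytic functions. Hence $a_2^\eps(\omega)$ is meromorphic near every point of $\R$.

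Now take $\eps_0=0$. The branches issuing from $\mu^0$ have eigenvectors at $\eps=0$ that diagonalize $U_S$, and their slopes are the eigenvalues of $U_S$. So $-2\eps a_2^\eps(\omega)$ tends to one of the nonzero sums \eqref{res}. Thus $a_2^\eps(\omega)$ is not identically zero, and its zeros are discrete.
\end{proof}

For part 1 of the theorem, take $U=V$ and $U'=0$, and use (R1). The branch $\mu^\eps$ is a Dirac point for small $\eps\ne0$, as in \cite{FW12}. Indeed, the third branch issuing from $|\bK|^2$ differs from it by $3\eps V_{1,1}+O(\eps^2)$, and a computation with three plane waves gives $|\lambda_\sharp^0|=|\bK|$.

For part 2, let $\mathcal O_n$ be the set of smooth honeycomb potentials for which $\mu_n(\bK)=\mu_{n+1}(\bK)$ is a Dirac point. This set is open, since a simple eigenvalue in the sector $\tau$, its eigenprojection and its distance to the spectrum in the sector $1$ all vary continuously. The subset $\mathcal Z_n\subset\mathcal O_n$ on which $a_2=0$ is relatively closed, by \eqref{a2}.

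Given $V\in\mathcal O_n$, take $U$ from (R2) and put $U'=V-U$. The path $\eps U+\eps^2U'$ passes through $V$ at $\eps=1$. By Proposition \ref{prop:cont}, it avoids $\mathcal Z_n$ for $\eps\ne1$ close to $1$. So $\mathcal Z_n$ has empty interior, and is therefore nowhere dense. Outside $\bigcup_n\mathcal Z_n$, every Dirac point has order $2$. \qed

\section{Proof of Theorem \ref{thm:low}}\label{sec:low}

Put $\bd=\frac13(\bv_1+\bv_2)=(1/\sqrt3,0)$ and
\[
f(\bk)=\sum_{n=0}^2e^{i\bk\cdot R^n\bd}.
\]
The nearest-neighbor tight-binding bands are $\pm|f|$. At $\bk=\bK$ the three summands are $1,\bar\tau,\tau$. Fix a neighborhood $\mathcal N$ of $\bK$ on which they remain distinct, so that in particular $|f|<3$ on $\mathcal N$. The theorem reduces to the following comparison principle.

\begin{proposition}\label{prop:compare}
Let $V$ be a mirror symmetric honeycomb potential. Let $\bk,\bk'\in\mathcal N$, where $f(\bk')$ is real and positive and $|f(\bk)|\le f(\bk')$. Then $\mu_1(\bk')\le\mu_1(\bk)$.
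\end{proposition}

Assume this for the moment. With $\be=(0,1)$,
\begin{equation}\label{fexp}
f(\bK+s\be)=1+2\cos\Big(\frac{2\pi}3+\frac s2\Big)=-\frac{\sqrt3}2s+\frac{s^2}8+O(s^3).
\end{equation}
For small $s>0$, define $s'>0$ by $f(\bK-s'\be)=|f(\bK+s\be)|$. Then $s'=s-s^2/(2\sqrt3)+O(s^3)$. By \eqref{ab},
\[
\mu_1(\bK\pm s\be)=\mu_\star-vs+s^2\Big(a_2(\be)\mp\frac{b_3(\be)}{2v}\Big)+O(s^3).
\]
Proposition \ref{prop:compare} now gives
\[
0\le\mu_1(\bK+s\be)-\mu_1(\bK-s'\be)=-s^2\Big(\frac v{2\sqrt3}+\frac{b_3(\be)}v\Big)+O(s^3).
\]
This proves \eqref{warp}. In particular $b_3\ne0$, so $m=2$.

\subsection{Symmetrization about the vertices of a triangulation}
The lattice $\mathcal V=\Z\bd\oplus\Z R\bd$ contains $\Lambda_h$, since $\bv_1=\bd-R\bd$ and $\bv_2=\bd-R^2\bd$. Join each $q\in\mathcal V$ to its six neighbors $q\pm R^n\bd$. This tiles the plane by equilateral triangles.

Let $G_0$ be the group generated by $R$ and $\sigma$. It acts on $\{\bd,R\bd,R^2\bd\}$ faithfully, by all six permutations. The group $\widetilde G$ generated by $G_0$ and the translations in $\Lambda_h$ preserves the tiling and $V$. It contains the reflection in every edge. Indeed, the reflections in the horizontal edges are $\bx\mapsto\sigma\bx+n(\bv_1-\bv_2)$, $n\in\Z$, and the others are conjugate to these by powers of $R$.

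For $u\in L^2_\bk$ and $p\in\mathcal V$ define
\[
A_p(\bx)=\sum_{g\in G_0}e^{-i\bk\cdot gp}\,u(g\bx).
\]
If $u$ solves $Hu=\mu u$ or $\D_tu=-Hu$, then so does each $A_p$. Directly from the definition,
\begin{equation}\label{Arel}
A_{gp}(g\bx)=A_p(\bx)\quad(g\in\widetilde G),\qquad\quad \sum_{n=0}^2A_{q\pm R^n\bd}=f(\mp\bk)A_q .
\end{equation}

Let $\mathcal H_p$ be the closed hexagon formed by the six triangles at $p$. If two triangles share an edge and have remaining vertices $p$ and $p'$, let $\mathcal D_{pp'}$ be their union, a closed rhombus, and put $A_{pp'}=A_p+A_{p'}$. These functions determine one another's boundary values.
\begin{itemize}
\item[(B1)] If $\bx\in\D\mathcal H_p$, then $2A_p(\bx)=A_{pp'}(\bx)$ for a rhombus $\mathcal D_{pp'}$ containing $\bx$.
\item[(B2)] If $\bx$ lies on a side $[p,q]$ of $\mathcal D_{pp'}$, then $\bx\in\mathcal H_p\cap\mathcal H_q$ and $2A_{pp'}(\bx)=A_p(\bx)+f(\pm\bk)A_q(\bx)$. The same holds with $p$ and $p'$ exchanged.
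\end{itemize}
For (B1), let $p'$ be the reflection of $p$ in a side of $\mathcal H_p$ through $\bx$. This reflection fixes $\bx$, so $A_{p'}(\bx)=A_p(\bx)$ by \eqref{Arel}.

For (B2), the angle $pqp'$ is $2\pi/3$. So $p$, $p'$ and a third point $p''$ form one of the two triples $\{q\pm R^n\bd\}_n$. The reflection in $[p,q]$ fixes $\bx$ and exchanges $p'$ and $p''$. Hence $2A_{pp'}=A_p+(A_p+A_{p'}+A_{p''})$ at $\bx$, and the second identity in \eqref{Arel} applies.

The rhombus in (B1) and the sign in (B2) depend only on the geometry.

\subsection{Proof of Proposition \ref{prop:compare}}
Convolving $V$ with a radial mollifier preserves its symmetries, and $\mu_1$ is continuous in $V$. So we may assume that $V$ is smooth. After adding a constant, we may also assume that $V\ge0$. Write $f'=f(\bk')\in(0,3)$.

\emph{A positive comparison solution.} Let $u'_0\in L^2_{\bk'}$ be the function that equals $e^{i\bk'\cdot q}$ at each $q\in\mathcal V$ and is affine on each triangle. Then $u'(t)=e^{-tH}u_0'$ is continuous for $t\ge0$ and smooth for $t>0$, and
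\begin{equation}\label{decay}
\|u'(t)\|_{L^\infty}\lesssim e^{-\mu_1(\bk')t}\qquad(t\ge1).
\end{equation}
Let $A'_p$ and $A'_{pp'}$ be formed from $u'$ and $\bk'$. At $t=0$ they are affine on each triangle, with vertex values $A'_p(q)=\sum_{g\in G_0}e^{i\bk'\cdot g(q-p)}$. This value is $6$ if $q=p$, it is $2f'$ if $q$ is a neighbor of $p$, and it is $f'^2-3$ if $q=p'$. So at $t=0$, the vertex values of $A'_p$ on $\mathcal H_p$ are $6$ and $2f'$, and those of $A'_{pp'}$ on $\mathcal D_{pp'}$ are $3+f'^2$ and $4f'$. Both functions are therefore bounded below by a positive constant on these sets.

\emph{The maximum principle.} Let $\phi\in L^2_\bk$ be an eigenfunction with eigenvalue $\mu_1(\bk)$. Form $A_p$ and $A_{pp'}$ from $u(t)=e^{-\mu_1(\bk)t}\phi$. After multiplying $\phi$ by a small constant, at $t=0$ we have $|A_p|\le A_p'$ on $\mathcal H_p$ and $|A_{pp'}|\le A'_{pp'}$ on $\mathcal D_{pp'}$. Fix $t_1>0$ and put
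\[
X=\sup_p\ \max_{\mathcal H_p\times[0,t_1]}\big(|A_p|-\re A'_p\big)_+,\qquad
Y=\sup_{p,p'}\ \max_{\mathcal D_{pp'}\times[0,t_1]}\big(|A_{pp'}|-\re A'_{pp'}\big)_+ .
\]
Both are finite, since $u$ and $u'$ are bounded on $\R^2\times[0,t_1]$.

For a constant $\zeta$ with $|\zeta|=1$, the real function $h=\re(\zeta A_p-A_p')$ solves $\D_th=\Delta h-Vh$. It is nonpositive on $\mathcal H_p$ at $t=0$. By (B1), it is at most $Y/2$ on $\D\mathcal H_p\times[0,t_1]$. The weak maximum principle, followed by a supremum over $\zeta$ and $p$, gives $X\le Y/2$.

On a side $[p,q]$ of $\mathcal D_{pp'}$, (B2) and $|f(\pm\bk)|\le f'=f(\pm\bk')$ give
\[
2\big(|A_{pp'}|-\re A'_{pp'}\big)\le\big(|A_p|-\re A'_p\big)+f'\big(|A_q|-\re A_q'\big)\le(1+f')X .
\]
The maximum principle on the rhombi then gives $Y\le(1+f')X/2$. Thus $X\le(1+f')X/4$. Since $f'<3$, we conclude that $X=0$. As $t_1$ was arbitrary,
\begin{equation}\label{dom}
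e^{-\mu_1(\bk)t}|A_p(\bx,0)|\le6\|u'(t)\|_{L^\infty}\qquad(\bx\in\mathcal H_p,\ t\ge0).
\end{equation}

\emph{Nonvanishing.} Suppose that $A_p(\cdot,0)$ vanishes on $\mathcal H_p$ for every $p$. It solves $HA_p=\mu_1(\bk)A_p$ in $\R^2$, so it vanishes everywhere by unique continuation. Thus
\[
\sum_{g\in G_0}e^{-i\bk\cdot gp}\phi(g\bx)=0\qquad\text{for all }p\in\mathcal V,\ \bx\in\R^2 .
\]
Since $\bk\in\mathcal N$, the six characters $p\mapsto e^{-i\bk\cdot gp}$ of $\mathcal V$ are distinct, and hence linearly independent. So $\phi=0$, a contradiction.

Therefore $A_p(\bx,0)\ne0$ for some $p$ and some $\bx\in\mathcal H_p$. Letting $t\to\infty$ in \eqref{decay} and \eqref{dom} gives $\mu_1(\bk')\le\mu_1(\bk)$. \qed

\section{Proof of Theorem \ref{thm:jets}}\label{sec:jets}

We begin with a $2\times2$ polynomial matrix that has the desired eigenvalues. We approximate it in turn by a large matrix that is affine in $\kappa$, by a matrix on a shell, and by a Schr\"odinger operator with a weak potential. The approximations are uniform over a ball of Taylor coefficients, so Brouwer's theorem removes the errors.

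\subsection{A polynomial model}
Let $\mathcal J$ be the finite-dimensional space of pairs $\gamma=(\mathsf a,\mathsf b)$ of real $G$-invariant polynomials with terms only in degrees $2,\dots,N$ and $2,\dots,N+1$ respectively. Fix a norm on $\mathcal J$. Let $\mathbb B$ be the closed ball of radius $2\varrho$ about $\gamma_0=(0,v^2|\kappa|^2)$. We take $\varrho>0$ so small that the quadratic part of $\mathsf b$ is positive definite on $\mathbb B$.

For $\gamma\in\mathbb B$, Taylor's formula gives
\[
\mathsf b(\kappa)=\kappa\cdot\Sigma(\kappa)\kappa,\qquad \Sigma(\kappa)=\int_0^1(1-t)(\operatorname{Hess}\mathsf b)(t\kappa)\,dt .
\]
Let $h(\kappa)$ be the Taylor polynomial of degree $N$ of $\Sigma(\kappa)^{1/2}\kappa$. Then $h(g\kappa)=gh(\kappa)$ for $g\in G$, and $h\cdot h=\mathsf b+O(|\kappa|^{N+2})$. Put
\[
L^{(0)}(\kappa)=\mathsf a(\kappa)I+\begin{pmatrix}-h_2(\kappa)&-h_1(\kappa)\\-h_1(\kappa)&h_2(\kappa)\end{pmatrix}.
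\]
The last matrix is the Hessian, at the point $h(\kappa)$, of the $G$-invariant cubic $(x_2^3-3x_1^2x_2)/6$. So $L^{(0)}(g\kappa)=gL^{(0)}(\kappa)g^{-1}$. The eigenvalues of $L^{(0)}$ are $\mathsf a\pm\sqrt{h\cdot h}$, and its coefficients are continuous in $\gamma$. Fix $r_0>0$ so that $\|L^{(0)}(\kappa)\|\le\frac12$ for all $\gamma\in\mathbb B$ and all \emph{complex} $\kappa$ with $|\kappa|\le r_0$.

Consider a family of operators $L(\kappa)$, polynomial in $\kappa$ and continuous in $\gamma\in\mathbb B$, on a Hilbert space with a unitary action of $G$. Real spaces are complexified. Call the family \emph{admissible} if:
\begin{itemize}
\item $L(g\kappa)=gL(\kappa)g^{-1}$ for $g\in G$, and $L(\kappa)$ is self-adjoint for real $\kappa$;
\item for $|\kappa|\le r_0$, the circle $|z|=1$ lies in the resolvent set and the corresponding Riesz projection has rank two;
\item at $\kappa=0$, the rotation $R$ acts on the range of this projection with eigenvalues $\tau,\bar\tau$.
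\end{itemize}
Let $z_1,z_2$ be the two eigenvalues inside the circle. The functions $(z_1+z_2)/2$ and $(z_1-z_2)^2/4$ are holomorphic in $\kappa$, because they are polynomials in
\begin{equation}\label{traces}
z_1^j+z_2^j=\tr\frac1{2\pi i}\oint_{|z|=1}z^j(z-L(\kappa))^{-1}dz,\qquad j=1,2 .
\end{equation}
Their Taylor terms of degrees $2,\dots,N$ and $2,\dots,N+1$ form an element $\jet L\in\mathcal J$, which is continuous in $\gamma$. The family $L^{(0)}$ is admissible, and $\jet L^{(0)}=\gamma$.

\begin{lemma}\label{schur}
Let $L$ be admissible on a finite-dimensional space $X$. Let $\tilde L=(L_{ij})_{i,j=0,1}$ act on a $G$-invariant orthogonal sum $X\oplus X'$, satisfy the first condition above, and depend on a further parameter. Suppose that, as this parameter tends to a limit, $\mathcal G=(L_{11}-z)^{-1}$ exists and
\[
\mathcal G\to0,\qquad L_{01}\mathcal G\to0,\qquad\mathcal GL_{10}\to0,\qquad L_{00}-L_{01}\mathcal GL_{10}\to L
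\]
in norm, uniformly for $|z|=1$, $|\kappa|\le r_0$ and $\gamma\in\mathbb B$. Then $\tilde L$ is eventually admissible, and $\jet\tilde L\to\jet L$ uniformly on $\mathbb B$.
\end{lemma}

\begin{proof}
By the Schur complement formula, $(\tilde L-z)^{-1}\to(L-z)^{-1}\oplus0$ uniformly. So the Riesz projections converge in norm, and eventually have rank two. At $\kappa=0$, the trace of $R$ on the range is a sum of two cube roots of unity and tends to $-1$. So these roots are eventually $\tau$ and $\bar\tau$. The operators in \eqref{traces} have rank at most two, so their traces converge uniformly. Cauchy's estimates give convergence of the Taylor coefficients.
\end{proof}

We apply the lemma three times. Each time we allow the jet to move by at most $\varrho/3$.

\subsection{Linearization}
Let $Y=\bigoplus_{j=0}^N(\R^2)^{\otimes j}\otimes\R^2$, with the natural orthogonal action of $G$. Let $I_0:\R^2\to Y$ be the inclusion of the summand $j=0$. Put $\mathsf T(\kappa)y=\kappa\otimes y$ on the summands $j<N$, and $\mathsf T(\kappa)=0$ on the last summand. Then $\mathsf T$ is nilpotent and
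\[
(I-\mathsf T(\kappa))^{-1}I_0x=\sum_{j=0}^N\kappa^{\otimes j}\otimes x .
\]
Define $C_\gamma:Y\to\R^2$ by
\[
C_\gamma(y_1\otimes\dots\otimes y_j\otimes x)=\frac1{j!}\big(\D_{y_1}\cdots\D_{y_j}L^{(0)}\big)(0)\,x .
\]
This map commutes with $G$, and $L^{(0)}=C_\gamma(I-\mathsf T)^{-1}I_0$.

On $X_1=\R^2\oplus(Y\oplus Y)$, put
\[
L^{(1)}=\begin{pmatrix}0&sU\\ sU^t&s^2Z\end{pmatrix},\qquad
U=\big(\tfrac12C_\gamma,\ I_0^t\big),\qquad
Z=-\begin{pmatrix}0&(I-\mathsf T)^t\\ I-\mathsf T&0\end{pmatrix}.
\]
The matrix $Z^{-1}$ is polynomial in $\kappa$, and $-UZ^{-1}U^t=\frac12(L^{(0)}+(L^{(0)})^t)=L^{(0)}$. Since $\mathcal G=s^{-2}(Z-z/s^2)^{-1}$, Lemma \ref{schur} applies as $s\to\infty$. Fix a large $s$. Then
\[
L^{(1)}(\kappa)=\mathsf A_\gamma+\mathsf B(\kappa),\qquad\mathsf B(\kappa)=\kappa_1\mathsf B_1+\kappa_2\mathsf B_2,
\]
with real symmetric matrices. The matrix $\mathsf A_\gamma$ commutes with $G$. The linear part satisfies $\mathsf B(g\kappa)=g\mathsf B(\kappa)g^{-1}$ and \emph{does not depend on $\gamma$}.

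\subsection{Embedding in a shell}
There are finitely many $x_j\in X_1$ and $y_j\in\R^2$ with
\begin{equation}\label{frame}
\sum_jx_jx_j^t=I,\qquad\sum_j(y_j\cdot\kappa)\,x_jx_j^t=\mathsf B(\kappa).
\end{equation}
To obtain them, take an orthonormal eigenbasis of $\mathsf B_1$ and one of $\mathsf B_2$, and divide all these vectors by $\sqrt2$. To an eigenvector with eigenvalue $\beta$, assign $y=(2\beta,0)$ in the first case and $y=(0,2\beta)$ in the second.

Next we arrange that each $y_j$ is a sum of two points of one shell. At most six points of a shell lie on a reflection axis of $G$. So Lemma \ref{shell} provides a shell $S$, of radius $\ell>2\max_j|y_j|$, in which we can reserve $24$ free $G$-orbits for each $j$, with no orbit used twice.

Fix $j$, and let $\omega_1,\dots,\omega_{12}$ be equally spaced unit vectors. Every orbit contains a point within an angle $\pi/3$ of any given direction. Using each of the $24$ orbits once, choose points $q_n,q_n'$ within an angle $\pi/3$ of $\omega_n$, for $n=1,\dots,12$. Any unit vector $\omega$ is within an angle $\pi/12$ of some $\omega_n$, and then
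\[
\omega\cdot(q_n+q_n')\ge2\ell\cos(5\pi/12)>\ell/2 .
\]
So the convex hull of the points $q_n+q'_n$ contains the disc of radius $\ell/2$. In particular $y_j=\sum_n\theta_n(q_n+q_n')$ with $\theta_n\ge0$ and $\sum_n\theta_n=1$. Replace the pair $(x_j,y_j)$ by the twelve pairs $(\sqrt{\theta_n}\,x_j,\ q_n+q'_n)$. After relabelling, \eqref{frame} holds with $y_j=q_j+q_j'$, where all the points $q_j,q_j'$ lie in distinct free orbits of $S$.

Define $\iota_\pm:X_1\to\R^S$ by
\[
\iota_\pm x=(2|G|)^{-1/2}\sum_{g\in G}\sum_j(gx_j\cdot x)\,\big(e_{gq_j}\pm e_{gq'_j}\big).
\]
These maps commute with $G$ and do not depend on $\gamma$. By \eqref{frame} they are isometries with orthogonal ranges. Since $B(\kappa)e_q=2(q\cdot\kappa)e_q$,
\[
\iota_+^tB(\kappa)\iota_+=\frac1{|G|}\sum_{g\in G}g\,\mathsf B(g^{-1}\kappa)\,g^{-1}=\mathsf B(\kappa).
\]
For $\lambda>0$ put
\[
W_\gamma=\iota_+(\mathsf A_\gamma+\lambda)\iota_+^t-\iota_-(\mathsf A_\gamma+\lambda)\iota_-^t .
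\]
This real symmetric matrix commutes with $G$. Its diagonal vanishes, because $\iota_-^te_q=\pm\iota_+^te_q$ for each $q\in S$. Hence $W_\gamma\in\mathcal W_S$.

On $\C^S$ consider
\[
L^{(2)}(\kappa)=B(\kappa)+W_\gamma-\lambda .
\]
Identify $X_1$ with the range of $\iota_+$. Then $L_{00}=L^{(1)}$, the off-diagonal blocks do not depend on $\lambda$, and $L_{11}=-\lambda(I+\iota_-\iota_-^t)+O(1)$. So Lemma \ref{schur} applies as $\lambda\to\infty$. Fix a large $\lambda$.

\subsection{The potential}
By Lemma \ref{shell}, $V=\eps V_{W_\gamma}$ is a honeycomb potential, and it is $G$-invariant. For $H=-\Delta+V$ and $\eps>0$, consider on $L^2_\bK$ the family
\[
L^{(3)}(\kappa)=\eps^{-1}(H_{\eps\kappa}-\ell^2)-\lambda
=\eps^{-1}(-\Delta-\ell^2)+B(\kappa)+\eps\,\kappa\cdot\kappa+V_{W_\gamma}-\lambda .
\]
Split $L^2_\bK=\C^S\oplus(\C^S)^\perp$. By Lemma \ref{shell}, $L_{00}=L^{(2)}+\eps\,\kappa\cdot\kappa$. The off-diagonal blocks come from $V_{W_\gamma}$, which is bounded uniformly in $\gamma$.

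For $q\notin S$ we have $\big||q|^2-\ell^2\big|\ge c(1+|q|)$ with $c>0$. So, for small $\eps$, $L_{11}$ is a diagonal operator with entries of modulus at least $c/(2\eps)$, plus a uniformly bounded operator. Hence $\mathcal G=O(\eps)$, and Lemma \ref{schur} applies as $\eps\to0$.

We conclude that for all small $\eps>0$ the family $L^{(3)}$ is admissible, and the continuous map $F_\eps(\gamma)=\jet L^{(3)}$ satisfies
\[
|F_\eps(\gamma)-\gamma|\le\varrho\qquad(\gamma\in\mathbb B).
\]

\subsection{Conclusion of the proof}
The rescaled target
\[
\gamma^*_\eps=\big(\eps^{-1}a^*(\eps\kappa),\ \eps^{-2}b^*(\eps\kappa)\big)\in\mathcal J
\]
tends to $\gamma_0$ as $\eps\to0$. Take $\eps$ so small that $|\gamma_\eps^*-\gamma_0|\le\varrho$. Then $\gamma\mapsto\gamma^*_\eps+\gamma-F_\eps(\gamma)$ maps $\mathbb B$ continuously into itself. By Brouwer's theorem there is $\gamma\in\mathbb B$ with $F_\eps(\gamma)=\gamma^*_\eps$. Let $V=\eps V_{W_\gamma}$ for this $\gamma$.

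By admissibility, $H$ has exactly two $L^2_\bK$-eigenvalues, counted with multiplicity, within distance $\eps$ of $\ell^2+\eps\lambda$. One of them has an eigenfunction $\Phi_1\in L^2_{\bK,\tau}$. Since $\overline{\Phi_1(-\bx)}\in L^2_{\bK,\bar\tau}$ has the same eigenvalue, the two eigenvalues coincide. We are therefore in the setting of Section \ref{sec:dirac}, and for $L^{(3)}$,
\[
\frac{z_1+z_2}2=\text{const}+\eps^{-1}a(\eps\kappa),\qquad\frac{(z_1-z_2)^2}4=\eps^{-2}b(\eps\kappa).
\]
The identity $F_\eps(\gamma)=\gamma_\eps^*$ now says that $a=a^*+O(|\kappa|^{N+1})$ and $b=b^*+O(|\kappa|^{N+2})$. In particular $|\lambda_\sharp|=v>0$, so the double eigenvalue is a Dirac point.

Finally, $S$ is fixed and $W_\gamma$ is bounded on $\mathbb B$. So $\|V\|_{C^l}=O(\eps)$ for every $l$. \qed

\end{document}
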